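\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\n}{\noindent}
\begin{document}

\begin{center}
{\large\bf Bianchi Type I Magnetized String Cosmological Models with Arbitrary Orientation: Late-Time Classification in General Relativity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Bianchi type I universes with strings, magnetic field and barotropic fluid are studied without any ansatz on the metric and without assuming that strings, field and shear are aligned. For a conserved string cloud, every expanding solution has late-time exponents $(0,1,1)$, $(\frac23,\frac23,\frac43)$ or $(1,1,1)$, according as the string directions span a line, a plane or all of space. For parallel strings the scale factor along them behaves as $(\ln t)^\kappa$, where $\kappa\in\{1,\frac12,\frac13,\frac14,\frac15,0\}$ is read off from the initial data, and the full asymptotic line element is obtained. For the string fluid of Bali, Pareek and Pradhan with $p=\gamma\rho$, $\lambda=(1-\gamma)\rho$ and $0<\gamma<\frac12$, the same numbers $\kappa$ fix the self-similar limit of every solution. The condition $A=$ constant used by these authors holds asymptotically only for exactly aligned data.
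\end{abstract}

\n Keywords: Massive string, magnetic field, Bianchi type I model, late-time behaviour\\
\n PACS: 98.80.Cq, 98.80.Jk, 04.20.-q

\section{Introduction}
Symmetry breaking in the early universe can leave behind a network of strings [1]. If the strings do not reconnect, their energy dilutes more slowly than that of ordinary matter and may come to govern the expansion [2, 3]. Letelier [4, 5] and Stachel [6] formulated the relativistic theory of string clouds. For diagonal Bianchi type I metrics there are exact plane-symmetric solutions [7], fixed-point studies [8], and a global theory for a class of anisotropic matter [9]. For diagonal tori with wrapped branes, Easther et al.\ [10] found, from a power-law ansatz and numerical integration, exponents that depend on the number of unwrapped directions.

A magnetic field supplies a second preferred direction. Without strings, the aligned case was analysed by Collins [11] and the oblique case by LeBlanc [12]. Magnetized string models [13--15] have taken the field and the strings along one axis of a diagonal metric, and have usually added a relation among the scale factors. In particular, Bali, Pareek and Pradhan [15] obtained an exact solution with $p=\gamma\rho$ by requiring the scale factor $A$ along the strings to be constant. Such solutions do not show how a general universe of this kind behaves.

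Here the alignment, the diagonal form and the condition on $A$ are all removed, and a physical law for the tension is used instead. Theorem 1 is a no-hair theorem in the manner of Wald [16], with strings in place of the cosmological constant. Theorems 2 and 3 classify the solutions with parallel strings. To my knowledge, no earlier global result covers non-diagonal metrics with strings, and the logarithmic exponents $\frac12,\frac13,\frac14,\frac15$ are new for these models. The exponent $1$ has a known counterpart in locally rotationally symmetric Bianchi type III models [17]. The monotone functions below follow the Hamiltonian pattern explained in [18].

\section{The Metric and Field Equations}
We take the general Bianchi type I line element
\begin{equation}
ds^2=-dt^2+g_{ij}(t)\,dx^idx^j ,
\end{equation}
in units $8\pi G=c=1$, and put $v=\sqrt{\det g}$, $K=\frac12g^{-1}\dot g$, $\theta=\tr K$. Symmetric tensors are treated as operators, $|\cdot|$ is the Hilbert--Schmidt norm, and a suffix $0$ on a tensor denotes its trace-free part. Two matter models are considered.

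\medskip\n{\bf Model A (conserved strings).} Straight comoving Nambu--Goto strings have coordinate directions $\xi$ distributed by a finite positive measure $\nu\neq0$ on the unit sphere. Their energy density is $\lambda$ and their stress is $-\Lambda$, where
\begin{equation}
\lambda=\frac1v\int|\xi|_g\,d\nu,\qquad \Lambda=\frac1v\int\frac{\xi\otimes g\xi}{|\xi|_g}\,d\nu,\qquad \tr\Lambda=\lambda .
\end{equation}
The remaining matter has energy density $\mu\ge0$ and stress $S$, whose eigenvalues satisfy
\begin{equation}\label{ec}
|S_a|\le C\mu,\qquad S_a+S_b\ge0\quad(a\ne b).
\end{equation}
These conditions hold for electromagnetic fields, kinetic gases, tilted fluids with pressure between zero and the density, and mixtures of these.

The \emph{magnetized Model A} is the case in which the remaining matter consists of
\begin{itemize}
\item particles carried by the strings, with $\rho_p\propto v^{-1}$;
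\item a comoving fluid with $p=\gamma\rho_f$, $0<\gamma\le1$;
\item finitely many source-free magnetic fields ${\bf B}_j$, with $v{\bf B}_j$ constant in the coordinate basis.
\end{itemize}
Any of these may vanish. The magnetic energy is $\rho_B=\frac12\sum|{\bf B}_j|^2$ and the magnetic stress is $\rho_B-\sum{\bf B}_j\otimes{\bf B}_j$. One field is the usual case, and several fields model a tangled one.

\medskip\n{\bf Model B (barotropic string fluid).} This is the matter of [15]. The strings lie along one constant vector $\xi$, with $e=\xi/|\xi|_g$. They have density $\rho>0$ and stress $p-\Lambda$, where $\Lambda=\lambda\,e\otimes e$ and
\begin{equation}\label{lawB}
p=\gamma\rho,\qquad \lambda=(1-\gamma)\rho,\qquad 0<\gamma<1 .
\end{equation}
The second relation is the one obeyed by the unmagnetized solution of [15]. Here $\mu$ and $S$ refer to the magnetic fields alone.

\medskip
Put $\delta=1$ in Model A and $\delta=1-\gamma$ in Model B. Let
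\[
Q(K,K')=\tfrac12(\tr K\tr K'-\tr KK'),\qquad Q(K)=Q(K,K).
\]
This form has signature $(+,-,\dots,-)$. In both models Einstein's equations are
\begin{equation}\label{ein}
\dot K+\theta K=\lambda-\Lambda+{\cal T},\qquad Q(K)=\lambda/\delta+\mu,\qquad {\cal T}=S+\tfrac12(\mu-\tr S),
\end{equation}
together with the vanishing of the total energy flux. They imply $\dot\mu=-\theta\mu-\tr KS$ and
\begin{equation}\label{ray}
\dot\theta=-|K|^2-\tfrac12(\mu+\tr S)-2(\delta^{-1}-1)\lambda .
\end{equation}
The constraint shows that $\theta$ never vanishes, and we take $\theta>0$. Then $|K|\le\theta$ and $-C\theta^2\le\dot\theta\le-\theta^2/3$. Hence solutions of the magnetized Model A and of Model B exist for all later times. For unspecified matter we assume this, as in [16]. In all cases $\theta\asymp1/t$ for large $t$, meaning that $t\theta$ lies between positive constants.

Let $W$ be the linear span of the string directions, $r=\dim W$, and $P$ the $g$-orthogonal projection on $W$. Use an orthonormal frame adapted to $W$ that does not rotate within $W$ or within $W^\perp$, and write
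\[
K=\begin{pmatrix}L&k^T\\ k&K_\perp\end{pmatrix},\qquad h=\tr L,\qquad
\omega=\begin{pmatrix}0&-k^T\\ k&0\end{pmatrix}.
\]
A vector with constant coordinate components obeys $\dot V=KV$ in a non-rotating frame. The adapted frame therefore turns with generator $\omega$. This adds $K\omega-\omega K$ to $\dot K$ and $-\omega V$ to $\dot V$, so that
\begin{align}
\dot L+\theta L&=2k^Tk+\lambda-\Lambda+{\cal T}_\parallel,\label{L}\\
\dot k+\theta k&=K_\perp k-kL+{\cal T}_\times,\label{k}\\
\dot K_\perp+\theta K_\perp&=-2kk^T+\lambda+{\cal T}_\perp,\label{Kp}\\
\dot V_\parallel=LV_\parallel+2k^TV_\perp,&\qquad \dot V_\perp=K_\perp V_\perp.\label{V}
\end{align}
In a fixed basis of $W$ write $g|_W=w^{2/r}q$ with $\det q=1$. Then $\dot w=hw$ and $L_0=\frac12q^{-1}\dot q$. Eq.~(\ref{L}) holds in that basis too, since the change of basis is generated by $L$ itself.

\section{Solution of Field Equations}
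Two elementary facts are used repeatedly.

(a) A non-negative integrable function with bounded derivative tends to zero. A convergent function with bounded second derivative has derivative tending to zero.

(b) Let $\varphi>0$, $\varphi'/\varphi\to-\eta$, and $F'=({\cal A}+o(1))F+O(\varphi)$, where the eigenvalues of the constant matrix ${\cal A}$ have real parts below $-\eta$. Then $F=O(\varphi)$. To see this, estimate $F/\varphi$ in a norm adapted to ${\cal A}$.

\subsection{Conserved strings with arbitrary directions}
In this subsection the matter is that of Model A. A prime denotes $d/ds$ with $s=\ln t$. A hat denotes multiplication by $t$ for expansion rates and by $t^2$ for densities. The quantities $\hat K,\hat\lambda,\hat\mu$ are bounded and have bounded derivatives.

\medskip\n{\it A monotone function.} Define
\[
J=1-P/r,\qquad c=3-1/r,\qquad u=\theta+h/r .
\]
Then $Q(J)=c/2>0$ and $u=2Q(K,J)$. Since $K$ lies in the forward cone of $Q$, we have $u\asymp\theta$ and $u^2\ge2c\,Q(K)$.

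Write the block diagonal part of $K$ as $(u/c)J+Y$. Then $Q(Y,J)=0$, so $-Q(Y)\ge c_0|Y|^2$ with $c_0>0$. The constraint becomes
\[
\lambda=\frac{u^2}{2c}+Q(Y)-|k|^2-\mu .
\]
The traces of (\ref{ein}) and (\ref{L}) give
\[
\dot u+\theta u=c\lambda+2\mu-\tr JS+\frac2r|k|^2 .
\]
Eliminating $\lambda$, we obtain
\begin{equation}\label{u}
\dot u+\theta u=\tfrac12u^2+cQ(Y)-R,\qquad R=\Big(1-\frac1r\Big)(\mu+3|k|^2)+\tr JS .
\end{equation}
The operator $J$ has trace $2$ and eigenvalues in $[0,1]$, so it is a convex combination of projections on planes. Thus $\tr JS\ge0$ by (\ref{ec}). For $Z=vu^2w^{-1/r}$ it follows that
\begin{equation}\label{Z}
\frac{\dot Z}{Z}=-\frac2u\big(R-cQ(Y)\big)\le0,\qquad Z\ge2c\,{\cal F}(q),\qquad {\cal F}(q)=\int|\xi|_q\,d\nu .
\end{equation}
Because the directions span $W$, ${\cal F}(q)$ is at least a positive constant times the square root of the largest eigenvalue of $q$. Hence $Z$ has a positive lower bound, $q$ stays in a compact set, and
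\begin{equation}\label{int}
\int^\infty(|\hat Y|^2+\hat R)\,ds<\infty .
\end{equation}

\n{\it The limit of the expansion.} By (a), $\hat Y\to0$. If $r\ge2$, also $\hat\mu\to0$ and $\hat k\to0$.

If $r=1$, then $\hat h=\tr P\hat Y\to0$ and $R=S_{22}+S_{33}$, while (\ref{ec}) gives $S_{11}\ge-R/2$. Eq.~(\ref{L}) then yields
\[
\hat h'\ge(1-\hat\theta)\hat h+2|\hat k|^2+\tfrac12\hat\mu-\tfrac34\hat R .
\]
So the integral of $2|\hat k|^2+\frac12\hat\mu$ over $[s,s+1]$ tends to zero. The integrand has bounded derivative, so again $\hat\mu\to0$ and $\hat k\to0$.

In all cases $\hat K-\frac12\hat\theta J\to0$. Eq.~(\ref{ray}) now gives $d(1/\theta)/dt\to(r+1)/4r$. Therefore
\begin{equation}\label{lim}
\hat K\to\frac{2r}{r+1}J,\qquad \hat\theta\to\theta_*=\frac{4r}{r+1},\qquad \hat\lambda\to\lambda_*=\frac{2r(3r-1)}{(r+1)^2},\qquad\hat\mu\to0 .
\end{equation}

\n{\it The metric for $r=2,3$.} Fix $0<\eta<2(r-1)/(r+1)=\theta_*-2$. Since $\tr JS\ge0$, we have $\hat\mu'\le(2-\theta_*+o(1))\hat\mu$, so $\hat\mu=O(t^{-\eta})$. For $r=2$, (\ref{k}) reads $\hat k'=(-1+o(1))\hat k+O(\hat\mu)$, so $\hat k=O(t^{-\eta})$. For $r=3$ there is no $k$.

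Let $\Psi(q)=\Lambda/\lambda-1/r$, an operator on $W$. The trace-free part of (\ref{L}) is
\begin{equation}\label{shape}
\hat L_0'=(1-\hat\theta)\hat L_0-\hat\lambda\Psi(q)+O(t^{-\eta}),\qquad q'=2q\hat L_0 .
\end{equation}
As $\hat L_0\to0$, integration over unit intervals gives $\Psi(q)\to0$.

Consider a geodesic $qe^{2\sigma E}$, with $E$ trace-free and $q$-symmetric. At $\sigma=0$ the first derivative of ${\cal F}$ along it is ${\cal F}\tr E\Psi$. The second derivative is
\[
\int\Big(\frac{2|E\xi|^2}{|\xi|}-\frac{\langle\xi,E\xi\rangle^2}{|\xi|^3}\Big)d\nu\ \ge\ \int\frac{|E\xi|^2}{|\xi|}\,d\nu>0\qquad(E\neq0),
\]
with norms taken in $q$. So $\Psi$ has exactly one zero $q_*$, the minimum of ${\cal F}$, and $q\to q_*$. This metric is the Lewis position of $\nu$ [19].

At $q_*$ we have $\Lambda/\lambda=1/r$ on $W$, and the derivative of $\Psi$ is the self-adjoint map
\[
{\cal H}E=\frac2rE-\frac1{\cal F}\int\frac{\langle\xi,E\xi\rangle\,\xi\otimes q_*\xi}{|\xi|^3}\,d\nu .
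\]
The same inequality gives ${\cal H}\ge1/r$. With $q=q_*e^{2E}$, Eq.~(\ref{shape}) becomes
\[
E''+(\theta_*-1)E'+\lambda_*{\cal H}E=o(|E|+|E'|)+O(t^{-\eta}).
\]
Since $3r-1\le8$, we have $(\theta_*-1)^2\le4\lambda_*/r$. All characteristic roots thus have real part $-(\theta_*-1)/2$, which is $-\frac56$ for $r=2$ and $-1$ for $r=3$. By (b), $E$ and $E'$ are $O(t^{-\eta})$.

For $r=2$, the combination $j=2\hat h-\hat\theta$ satisfies $j'=(1-\hat\theta)j+O(t^{-\eta})$, because $\lambda$ cancels. Hence $j=O(t^{-\eta})$. For both values of $r$ we now have $\hat K=\frac12\hat\theta J+O(t^{-\eta})$, and (\ref{ray}) gives $\hat\theta=\theta_*+O(t^{-\eta})$. This determines $v$ and $w$ up to constant factors and relative errors $O(t^{-\eta})$.

Finally, let $r=2$ and let $V\notin W$ be a constant vector. By (\ref{V}), $F=V_\parallel/|V_\perp|$ obeys $F'=(-\frac23+o(1))F+O(t^{-\eta})$. So $V$ becomes orthogonal to $W$ at the rate $t^{-\eta}$. We have proved the following.

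\begin{theorem}
Every expanding solution of Model A that exists for all late times satisfies (\ref{lim}). The eigenvalues of $tK$ therefore tend to $(0,1,1)$, $(\frac23,\frac23,\frac43)$ or $(1,1,1)$ for $r=1,2,3$. For $r=2,3$ there are linear coordinates in which, as quadratic forms,
\begin{align*}
r=2:\quad& g=(1+O(t^{-\eta}))\,\big[t^{4/3}\big((dx^1)^2+(dx^2)^2\big)+t^{8/3}(dx^3)^2\big]&&\text{for all }\eta<\tfrac23,\\
r=3:\quad& g=(1+O(t^{-\eta}))\,t^2\big[(dx^1)^2+(dx^2)^2+(dx^3)^2\big]&&\text{for all }\eta<1 .
\end{align*}
The limiting shape of $g|_W$ is $q_*$, which depends only on $\nu$.
\end{theorem}

\subsection{Parallel strings in an oblique magnetic field}
Now let $r=1$, in the magnetized Model A or in Model B. Put $A=|\xi|_g$, $U=\frac12(\theta+h)\asymp1/t$ and $d\tau=U\,dt$. From here on a prime denotes $d/d\tau$.

Divide $h$ and $k$ by $U$, keeping the same letters, and define
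\[
X=\frac{(K_\perp)_0}{U},\qquad \frac{{\bf B}_j}{U}=(\beta_j,b_j),\qquad
\Omega=\frac{\lambda}{\delta U^2},\qquad m=\frac{\rho_p}{U^2},\qquad f=\frac{\rho_f}{U^2}.
\]
Here $\beta_j$ is the component along the strings and $b_j$ is the transverse part. In Model B we set $m=f=0$. Also write
\[
N=\sum b_jb_j^T,\qquad x=|k|^2,\qquad y=\tr N,\qquad \beta^2=\sum\beta_j^2,\qquad\zeta=k^TNk .
\]
Then $(\ln A)'=h$, $K_\perp/U=1-h+X$, and
\begin{equation}\label{U}
U'/U=-(2-h-\Gamma),\qquad \Gamma=\delta\Omega+x+\tfrac12y+m+(1-\gamma)f .
\end{equation}
Eqs.~(\ref{ein})--(\ref{V}) and the conservation laws become
\begin{equation}\label{sys}
\begin{aligned}
h'&=-\Gamma h+2x+\tfrac12\big(y-\beta^2+m+(1-\gamma)f\big), & X'&=-\Gamma X-(2kk^T+N)_0,\\
k'&=(1-\Gamma+X-2h)k-\textstyle\sum\beta_jb_j, & b_j'&=(1-\Gamma+X-h)b_j,\\
\beta_j'&=(h-\Gamma)\beta_j+2k\cdot b_j, & \Omega'&=2(\delta-\Gamma)\Omega,\\
m'&=(2-2\Gamma-h)m, & f'&=\big((1-\gamma)(2-h)-2\Gamma\big)f,
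\end{aligned}
\end{equation}
with the constraint
\begin{equation}\label{con}
h^2+\tfrac12|X|^2+\tfrac12\beta^2+x+\tfrac12y+\Omega+m+f=1 .
\end{equation}

All the $b_j$ obey the same linear equation, so the dimension of their span is conserved. If the span is a line, a constant orthogonal mixing of the fields leaves only one non-zero $b_j=b$, and then
\begin{equation}\label{wedge}
(k\wedge b)'=(2-2\Gamma-3h)\,k\wedge b .
\end{equation}
If all $b_j$ vanish, the equation for $k$ is linear and homogeneous. Hence the data fall into the six invariant classes of Table 1, each of which is non-empty. For one field and $m=0$, class III is open and dense. Class VI is the diagonal, aligned geometry of [15].

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|l|c|c|c|c|c|}\hline
Class & Initial data & $\kappa$ & $\chi$ & $x_\kappa$ & $y_\kappa$ & $\gamma_c$\\ \hline
I & $m>0$ & $1$ & $0$ & $0$ & $0$ & --\\
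II & $m=0$; the $b_j$ span the plane & $1/2$ & $0$ & $0$ & $1$ & $1/2$\\
III & $m=0$; they span a line, $k\wedge b\ne0$ & $1/3$ & $1/6$ & $1/18$ & $4/9$ & $3/5$\\
IV & $m=0$; they span a line, $k\wedge b=0$ & $1/4$ & $1/4$ & $0$ & $1/2$ & $1/2$\\
V & $m=0$; all $b_j=0$, $k\ne0$ & $1/5$ & $1/10$ & $1/10$ & $0$ & $5/7$\\
VI & $m=0$; all $b_j=0$, $k=0$ & $0$ & $0$ & $0$ & $0$ & $1$\\ \hline
\end{tabular}
\caption{The classes of initial data and their constants.}
\end{table}

\subsection{The logarithmic laws of Model A}
By Theorem 1, $tU\to1$, $\Omega\to1$, $\Gamma\to1$, and all other variables in (\ref{sys}) tend to zero. In particular $\tau\sim\ln t$. In class VI, $\beta$ and $f$ decay exponentially in $\tau$, and hence so do $h$ and $X$. In the other classes $\varepsilon=x+y+m$ is positive and $\varepsilon'/\varepsilon\to0$.

\medskip\n{\it Reduction.} Applying (b) in turn, we find $f=O(\varepsilon^2)$ and $\beta,h,X=O(\varepsilon)$. By (\ref{con}),
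\[
1-\Gamma=h^2+\tfrac12|X|^2+\tfrac12\beta^2+\gamma f=O(\varepsilon^2).
\]
The derivative of $m$, and of any quadratic expression in $k$ and the $b_j$, is therefore $O(\varepsilon^2)$. Consequently
\begin{equation}\label{slave}
h=2x+\tfrac12(y+m)+O(\varepsilon^2),\quad X=-(2kk^T+N)_0+O(\varepsilon^2),\quad \beta_j=2k\cdot b_j+O(\varepsilon^2).
\end{equation}
Indeed, each remainder satisfies $F'=-F+O(\varepsilon^2)$, and (b) applies. Substitution in (\ref{sys}) gives
\begin{equation}\label{red}
\begin{aligned}
x'&=-10x^2-xy-6\zeta-2mx+O\big(\varepsilon^2(x+\sqrt{xy})\big),\\
y'&=-2\tr N^2-2xy-4\zeta-my+O(\varepsilon^2y),\\
m'&=-m\big(2x+\tfrac12y+\tfrac12m\big)+O(\varepsilon^2m).
\end{aligned}
\end{equation}
Since $\tr N^2\ge y^2/2$, we get $-\varepsilon'\asymp\varepsilon^2$ and thus $\varepsilon\asymp1/\tau$. It follows that any function $\Phi\ge0$ with
\begin{equation}\label{Phi}
\Phi'\le-\tfrac14\varepsilon\Phi+C\varepsilon^2(1+\Phi)
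\end{equation}
is $O(\tau^{-a})$ for some $a\in(0,1)$. Below, $a$ may be decreased finitely many times. In each class we choose a positive function $d$, and in classes I--IV also a function $\Phi$ satisfying (\ref{Phi}).

\medskip\n{\it Class I.} Take $d=m$ and $\Phi=(x+y)/m$. From (\ref{red}),
\[
m\Phi'\le-\big(8x^2+\tfrac12xy+\tfrac12y^2\big)-\tfrac12m(x+y)+C\varepsilon^2(x+y),
\]
which implies (\ref{Phi}). Thus $x/d$ and $y/d$ are $O(\tau^{-a})$.

\medskip\n{\it Class II.} Take $d=\sqrt{\det N}$, so that $d'=(2-2\Gamma-2h)d$, and $\Phi=(x+y)/d-2$. Let $n$ and $n+\Delta$ be the eigenvalues of $N$, with $\Delta\ge0$. Then $\Delta^2=y^2-4d^2$ and $\zeta\ge nx$, so
\[
d\,\Phi'=-6x^2+2xy-10\zeta-\Delta^2+O(\varepsilon^3)\le-\big(4x^2+6nx+\tfrac12\Delta^2\big)+C\varepsilon^3 .
\]
On the other hand $\varepsilon d\,\Phi\le2x\varepsilon+\Delta^2\le3x^2+4nx+2\Delta^2$, and $\varepsilon/d=\Phi+2$. This proves (\ref{Phi}). Thus $x/d$, $y/d-2$ and $\Delta/d$ are $O(\tau^{-a})$.

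\medskip\n{\it Class III.} Take $d=|k\wedge b|$, so that $d^2=xy-\zeta$, and $\Phi=(8x+y)/d-\sqrt{32}$. Then
\[
d\,\Phi\,\big(8x+y+\sqrt{32}\,d\big)=(8x-y)^2+32\zeta ,
\]
so $\Phi\ge0$. Eqs.~(\ref{wedge}) and (\ref{red}) give
\[
d\,\Phi'=-\tfrac12(8x-y)^2-52\zeta+O(\varepsilon^3)\le-\tfrac12\varepsilon d\,\Phi+C\varepsilon^3 .
\]
As $\varepsilon/d\le\Phi+\sqrt{32}$, this proves (\ref{Phi}). Thus $8x/d-\sqrt8$, $y/d-\sqrt8$ and $\zeta/d^2$ are $O(\tau^{-a})$.

\medskip\n{\it Class IV.} Here $\zeta=xy$. Take $d=y$ and $\Phi=x/y$. Then
\[
\Phi'=-(4x+5y)\Phi+O\big(\varepsilon^2(1+\Phi)\big),
\]
so $x/d=O(\tau^{-a})$.

\medskip\n{\it Class V.} Take $d=x$. Then $d'=-10d^2+O(d^3)$.

\medskip
In each of these five classes, $h/d$ equals a positive constant plus $O(\tau^{-a})$. Moreover
\[
d'=-\frac h\kappa\,d\,\big(1+O(\tau^{-a})\big),
\]
with $\kappa$ as in Table 1. Integrating the resulting equation for $1/d$, we find
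\begin{equation}\label{rates}
\tau h=\kappa+O(\tau^{-a}),\qquad \tau x=x_\kappa+O(\tau^{-a}),\qquad \tau y=y_\kappa+O(\tau^{-a}).
\end{equation}
Hence $A\sim{\rm const}\cdot\tau^\kappa$.

\medskip\n{\it The transverse metric.} In classes I, II and VI we have $X=O(\tau^{-1-a})$. In classes III and IV let $e_b=b/|b|$, and in class V let $e_b=k/|k|$. By (\ref{sys}) and (\ref{slave}), $e_b$ turns at the rate
\[
e_b^\perp\cdot Xe_b=-2(k\cdot e_b)(k\cdot e_b^\perp)+O(\varepsilon^2)=O(\tau^{-1-a}).
\]
So $e_b$ converges at the rate $\tau^{-a}$. In the limiting frame, (\ref{slave}) and (\ref{rates}) give, in every class,
\[
X=\tau^{-1}{\rm diag}(-\chi,\chi)+O(\tau^{-1-a}).
\]
Levinson's theorem [20] states in this case that $F'=XF$ has two solutions $\tau^{\mp\chi}(e_\mp+o(1))$, where $e_\mp$ are the frame vectors.

Since $1-\Gamma$ is integrable, (\ref{U}) gives $\exp\int(1-h)\,d\tau\sim{\rm const}\cdot t$. By (\ref{V}) there are therefore two constant vectors whose transverse parts are $t\,\tau^{\mp\chi}(e_\mp+o(1))$. For each of them, $F=V_\parallel/|V_\perp|$ obeys $F'=(-1+o(1))F+o(1)$, so $F\to0$. Taking these two vectors and a multiple of $\xi$ as coordinate basis, we reach the following result.

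\begin{theorem}
Every expanding solution of the magnetized Model A with parallel strings has linear coordinates, with the strings along $x^1$, in which
\begin{equation}\label{metric}
g=(1+o(1))\Big[(\ln t)^{2\kappa}(dx^1)^2+t^2(\ln t)^{-2\chi}(dx^2)^2+t^2(\ln t)^{2\chi}(dx^3)^2\Big].
\end{equation}
Here $\kappa$ and $\chi$ are given by the class of the initial data in Table 1. Moreover $(\ln t)\,\rho_B/\lambda\to y_\kappa/2$.
\end{theorem}

\subsection{The power laws of Model B}
Now $m=f=0$ and $\delta=1-\gamma$, and the data lie in one of the classes II--VI. Assume $0<\gamma<\gamma_c$, with $\gamma_c$ from Table 1.

Turn the transverse frame so that $e_2$ lies along $b$ in classes III and IV, and along $k$ in class V. Write $X_+=X_{22}$ and $X_\times=X_{23}$. This frame turns at the rate $X_\times$, so in these three classes
\begin{equation}\label{Xp}
X_+'=-\Gamma X_+-k_2^2+k_3^2-\tfrac12y+2X_\times^2 .
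\end{equation}
In classes II and VI we keep the non-rotating frame. Define
\[
z=(h,X_+),\qquad z_*=(h_*,X_*)=2\gamma(\kappa,-\chi),\qquad \Pi=1-z_*\cdot z .
\]
Since $|z|\le1$ and $|z_*|\le\gamma$, we have $\Pi\ge1-\gamma>0$. Eliminating $\Omega$ by (\ref{con}) gives
\begin{equation}\label{Pi}
\Pi'=-\Gamma\Pi+\delta(1-|z|^2)-{\cal R},
\end{equation}
where
\begin{multline*}
{\cal R}=\tfrac12(\delta-h_*)\beta^2+(\delta+2X_*)X_\times^2+(2h_*-X_*-\gamma)k_2^2\\
+(2h_*+X_*-\gamma)k_3^2+\tfrac12(h_*-X_*-\gamma)y .
\end{multline*}
The first two coefficients are positive exactly when $\gamma<\gamma_c$. The last three terms add up to $\gamma x$ in class II, $\frac23\gamma k_2^2$ in class III, $\frac12\gamma x$ in class IV, and zero in classes V and VI. Thus ${\cal R}\ge0$.

In classes II, III, IV, V respectively, put
\[
D=\sqrt{\det N},\qquad y^{4/5}|k_3|^{2/5},\qquad y,\qquad x .
\]
In each case $D$ is positive and bounded, and (\ref{sys}) and (\ref{wedge}) give
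\[
\frac{D'}D=2(1-\Gamma)-\frac{2\gamma}{|z_*|^2}(1-\Pi).
\]
Let
\[
\alpha=\frac{\delta|z_*|^2}{\gamma(1-|z_*|^2)},\qquad M=\Omega^{1-\alpha}D^\alpha .
\]
In class VI this means $M=\Omega$. Since $|z_*|^2<\gamma$, we have $0\le\alpha<1$, so $M$ is bounded above. It satisfies
\[
\frac{M'}M=-2\Gamma+\frac{2\delta\,\Pi}{1-|z_*|^2}.
\]
We also have
\[
\Pi^2-(1-|z|^2)(1-|z_*|^2)=|z-z_*|^2-(z\wedge z_*)^2\ge(1-|z_*|^2)|z-z_*|^2 .
\]
Combining these with (\ref{Pi}), we obtain
\begin{equation}
\Big(\ln\frac{\Pi^2}{M}\Big)'\le-\frac2\Pi\big(\delta|z-z_*|^2+{\cal R}\big).
\end{equation}
The function $\Pi^2/M$ has a positive lower bound, so the right side is integrable.

All variables and their derivatives are bounded. By (a), $z\to z_*$ and ${\cal R}\to0$, and then $z'\to0$. Eq.~(\ref{Pi}) now gives $\Gamma\to\delta$, and the equation for $h$ gives $2x+\frac12y\to\delta h_*$. In class III, (\ref{Xp}) gives in addition $\frac12y-x\to\gamma\delta/3$. Together with ${\cal R}\to0$ and (\ref{U}), these relations imply
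\[
x\to2\gamma\delta\,x_\kappa,\qquad y\to2\gamma\delta\,y_\kappa,\qquad \Omega\to1-2\gamma x_\kappa-\gamma y_\kappa .
\]
Finally $d(1/U)/dt=2-h-\Gamma\to1+\gamma-2\kappa\gamma$. In class VI, $\beta$ and $h$ decay exponentially in $\tau$. This proves the last theorem.

\begin{theorem}
Let an expanding solution of Model B have $0<\gamma<\gamma_c$; this holds in every class if $0<\gamma<\frac12$. Put $n_*=1+\gamma-2\kappa\gamma$. Then
\begin{equation}
\frac{t\dot A}{A}\to\frac{2\kappa\gamma}{n_*},\qquad
\frac{\rho_B}{\rho}\to\frac{\gamma(1-\gamma)y_\kappa}{1-2\gamma x_\kappa-\gamma y_\kappa},
\end{equation}
and the eigenvalues of $tK_\perp$ tend to $(1-2\kappa\gamma\mp2\chi\gamma)/n_*$. The scale factor $A$ has a finite positive limit in class VI and is unbounded in all other classes.
\end{theorem}

\section{The Geometric and Physical Significance of the Models}
In Model A the shear $\sigma^2=\frac12|K_0|^2$ and the deceleration parameter $-1+3\,d(1/\theta)/dt$ have the limits
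\begin{equation}
\frac{\sigma^2}{\theta^2}\to\frac{3-r}{24r},\qquad -1+3\frac{d}{dt}\frac1\theta\to\frac{3-r}{4r}.
\end{equation}
Thus the universe isotropizes if and only if the string directions span space. Neither the magnetic field nor the fluid can change this, and the strings always end up carrying almost all the energy.

For parallel strings the rest of the data survives in the logarithms of (\ref{metric}). Massive strings, with $\rho_p>0$, have $A\propto\ln t$ at leading order. For geometric strings and one generic magnetic field, the scale factors behave as
\[
(\ln t)^{1/3},\qquad t(\ln t)^{-1/6},\qquad t(\ln t)^{1/6},
\]
and $\rho_B/\lambda\sim2/(9\ln t)$. These exponents do not depend on the strength of the field or on $\gamma$.

In Model B, with one generic field and $0<\gamma<\frac35$, Theorem 3 gives
\begin{equation}
A=t^{2\gamma/(3+\gamma)+o(1)},\qquad \frac{\rho_B}{\rho}\to\frac{4\gamma(1-\gamma)}{9-5\gamma}.
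\end{equation}
For $\gamma=\frac13$ the exponent is $\frac15$ and the ratio is $\frac4{33}$. In the aligned model of [15] this ratio tends to zero. An arbitrarily small generic tilt of the field therefore leaves a fixed magnetic fraction.

For comparison with [15], class VI of Model B can be integrated in closed form. It belongs to the integrable Toda type of [21]. Write the scale factors as $A,B,C$ and put
\[
dt=ABC\,dT,\qquad \rho_B=\frac{H_0^2}{(BC)^2},\qquad \rho=\frac{\rho_0(A^2BC)^\delta}{(ABC)^2}.
\]
The field equations separate into
\[
(\ln A)_{TT}=-H_0^2A^2,\qquad (\ln A^2BC)_{TT}=2\delta\rho_0(A^2BC)^\delta,\qquad (\ln B/C)_{TT}=0 .
\]
For $H_0>0$ and $T<0$ the solution is
\[
A=\frac{a_1}{H_0\cosh a_1(T-T_0)},\qquad (A^2BC)^\delta=\frac{a_2^2}{\rho_0\sinh^2(\delta a_2T)},\qquad \frac BC=e^{2a_3T},
\]
and the constraint requires $a_2^2=a_1^2+a_3^2$. The limit $a_1=H_0\to0$ is the unmagnetized metric of [15]. The magnetized metric of [15] obeys a different tension law. There, holding $A$ constant forces $\lambda=(1-\gamma)\rho-2\rho_B$, which is negative near the singularity.

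Theorems 2 and 3 show exactly when $A=$ constant describes the late universe. In Model A, and in Model B within the stated range of $\gamma$, this happens only in class VI. Any transverse magnetic field, or any shear component $k$, makes $A$ grow without bound.

The analysis concerns homogeneous models and their future. It does not treat the initial singularity, string reconnection, or Model B with $\gamma\ge\gamma_c$.

\begin{thebibliography}{99}
\bibitem{1} T. W. B. Kibble, J. Phys. A {\bf 9} (1976) 1387.
\bibitem{2} A. Vilenkin, Phys. Rev. Lett. {\bf 53} (1984) 1016.
\bibitem{3} M. Bucher and D. N. Spergel, arXiv:astro-ph/9812022.
\bibitem{4} P. S. Letelier, Phys. Rev. D {\bf 20} (1979) 1294.
\bibitem{5} P. S. Letelier, Phys. Rev. D {\bf 28} (1983) 2414.
\bibitem{6} J. Stachel, Phys. Rev. D {\bf 21} (1980) 2171.
\bibitem{7} A. Berera, R. V. Buniy and T. W. Kephart, arXiv:hep-ph/0311233; R. V. Buniy, A. Berera and T. W. Kephart, arXiv:hep-th/0511115.
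\bibitem{8} P. K. Aluri et al., {\it Anisotropic universe with anisotropic sources}, arXiv:1210.3159.
\bibitem{9} S. Calogero and J. M. Heinzle, arXiv:0809.1008.
\bibitem{10} R. Easther, B. R. Greene, M. G. Jackson and D. Kabat, arXiv:hep-th/0211124.
\bibitem{11} C. B. Collins, Commun. Math. Phys. {\bf 27} (1972) 37.
\bibitem{12} V. G. LeBlanc, Class. Quantum Grav. {\bf 14} (1997) 2281.
\bibitem{13} A. Banerjee, A. K. Sanyal and S. Chakraborty, Pramana {\bf 34} (1990) 1.
\bibitem{14} B. Saha, V. Rikhvitsky and M. Visinescu, arXiv:0812.1443.
\bibitem{15} R. Bali, U. K. Pareek and A. Pradhan, {\it Bianchi type I massive string magnetized barotropic perfect fluid cosmological model in general relativity}, Chin. Phys. Lett. {\bf 24} (2007) 2455.
\bibitem{16} R. M. Wald, Phys. Rev. D {\bf 28} (1983) 2118.
\bibitem{17} A. D. Rendall, {\it Cosmological models and centre manifold theory}, arXiv:gr-qc/0112040.
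\bibitem{18} J. M. Heinzle and C. Uggla, Class. Quantum Grav. {\bf 27} (2010) 015009.
\bibitem{19} D. R. Lewis, Studia Math. {\bf 63} (1978) 207.
\bibitem{20} E. A. Coddington and N. Levinson, {\it Theory of Ordinary Differential Equations} (McGraw-Hill, 1955), Ch.~3, Theorem 8.1.
\bibitem{21} V. R. Gavrilov, V. D. Ivashchuk and V. N. Melnikov, J. Math. Phys. {\bf 36} (1995) 5829.
\end{thebibliography}

\end{document}
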